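\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfone}{{\mathbf{1}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bH}{{\mathbb{H}}}
\newcommand{\Mean}{{\mathbb{E}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\by}{{\mathbf{y}}}

\begin{document}

\title[Mean viability by a covering argument]
{Mean viability and second-order Hamilton--Jacobi equations by a covering argument}
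\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller's theorem that mean quasi-tangency implies approximate mean viability for controlled path-dependent stochastic differential equations. The control is assembled from a countable list of local controls, always using the first one that applies. Ordering principles, measurable selection, and martingale problems are not needed, and H\"older continuity in time is relaxed to lower semicontinuity. The comparison principles for quasi-contingent and viscosity solutions of the associated Hamilton--Jacobi--Bellman equations follow.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

We give an elementary proof of the main theorem of Keller \cite{Keller}. It concerns a function $v$ of time and path and a controlled diffusion $X^{t,\bx,a}$ starting from the path $\bx$ at time $t$. Suppose that, from every starting point, the mean of $v$ can be kept from increasing to first order, if small errors in the dynamics are tolerated. Then, under regularity assumptions on $v$,
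\begin{equation}\label{E:Intro}
\inf_{a}\,\sup_{s\in[t,T]}\Mean\,[v(s,X^{t,\bx,a})]\le v(t,\bx).
\end{equation}
This passage from an infinitesimal to a global inequality is what underlies the comparison principles in \cite{Keller} for the path-dependent Hamilton--Jacobi--Bellman (HJB) equation
\begin{equation}\label{E:HJB}
\begin{split}
\partial_t u+\inf_{\alpha\in A}\Bigl[b(t,\bx,\alpha)\cdot\partial_{\bx}u
+\tfrac12(\sigma\sigma^\top)(t,\bx,\alpha):\partial^2_{\bx\bx}u\Bigr]&=0,\quad t<T,\\
u(T,\cdot)&=h.
\end{split}
\end{equation}

\subsection{Background and motivation}
For first-order equations, deriving uniqueness from viability theorems is classical (see, e.g., \cite{Frankowska}). In the second-order case, infinitesimal criteria for inequalities like \eqref{E:Intro} go back to \cite{SST,Subbotina}, where $\sigma$ depends on time only. Keller allows $\sigma$ to depend on the path and the control. His tangency condition is modeled on those of \cite{CNV,Goreac}.

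The proof in \cite{Keller} is the only one we are aware of. As in \cite{Goreac}, the Brezis--Browder principle provides a maximal approximate solution, and one has to show that a solution which stops too early can be prolonged. This ``extension lemma'' takes up all of Section~7 of \cite{Keller}. There the problem is restated as a martingale problem on an enlarged space, local controls are chosen by analytic selection, their laws are concatenated, and a second selection leads back to a control on Wiener space.

\subsection{The covering argument: An overview and our contributions}
Our proof rests on three observations.

First, the error in the dynamics can be charged as a running cost with a large weight. Tangency then says that at each point some local control satisfies one strict inequality. The same control satisfies it at all nearby points that are not later in time. Hence a countable list of local controls serves the whole space.

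Second, if one always uses the first applicable entry of the list, then the switching times cannot accumulate before the horizon. Indeed, no entry is used twice, so the indices would tend to infinity, whereas near the accumulation point one fixed entry is applicable.

Third, each switching time is known one step in advance. This lets us treat all times $s$ in \eqref{E:Intro} by optional stopping of a single discrete-time supermartingale.

All switching times take countably many values, so the pasting uses only the independence of Brownian increments. The result, Theorem~\ref{T:Sufficient}, contains Theorem~4.8 of \cite{Keller}. It also gives the full conclusion \eqref{E:Intro} for functions that are merely lower semicontinuous in time. For those, Remark~4.9 of \cite{Keller} obtains a control for each $s$ separately.

Several ingredients are borrowed. Countable coverings by half-open time intervals times balls replace measurable selection in the weak dynamic programming principles of Bouchard and Touzi \cite{BT} and Bouchard and Nutz \cite{BN}, where controls are pasted at one given stopping time. Choosing a control by the index of a set in an ordered covering is the idea behind the patchy feedbacks of Ancona and Bressan \cite{AB}. The notions, the local estimates, and the use of slightly delayed times $\varrho_s$ come from \cite{Keller}. What we add is the penalized inequality and the observation that the rule of least index carries the pasting all the way to the horizon.

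\subsection{Consequences for partial differential equations}
We also reprove both comparison principles of \cite{Keller} (Theorems~5.15 and~6.12 there) under their original assumptions. In particular, $\sigma$ may degenerate and the coefficients are only measurable in time and in the action. For subsolutions, \cite{Keller} invokes a variant of the viability theorem whose proof is omitted as analogous. We apply the theorem itself to deterministic controls and then approximate. Comparison for Crandall--Lions solutions, a different notion, is proved in \cite{CGRR,Zhou} with smooth variational principles. We do not revisit the existence results of \cite{Keller}, which come from dynamic programming.

\subsection{Organization of the rest of the paper}
Sections~\ref{S:Notation} and~\ref{S:Data} fix the setting. The viability theorems are in Section~\ref{S:MV}, and the comparison principles are in Sections~\ref{S:HJB} and~\ref{S:Visc}. Section~\ref{S:Cover} proves the covering lemma used in Section~\ref{S:MV}. No result of \cite{Keller} is used in any proof.

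\section{Notation}\label{S:Notation}
Fix $T>0$ and $d\in\N$. Let $\Omega=C([0,T],\R^d)$ with the sup norm $\norm{\cdot}$, the Wiener measure $\Prob$, and the canonical process $W$. Let $\F^t=(\cF^t_s)_s$ be the filtration generated by $(W_{s\vee t}-W_t)_s$, augmented by the null sets, and write $\F=(\cF_s)_s$ for $\F^0$. (Raw filtrations are used in \cite{Keller}. This makes no difference, since a progressive process for the augmented filtration agrees $ds\otimes\Prob$-a.e.\ with a predictable process for the raw one.)

Let $\bH^t$ be the space of $\F^t$-progressive processes $z=(\beta,\gamma)$ with values in $\R^d\times\R^{d\times d}$ that vanish on $[0,t]$ and satisfy $\Mean\int_0^T\abs{z_r}^2\,dr<\infty$. Norms on finite-dimensional spaces are Euclidean. We put
\[
I(z)_s:=\int_0^s\beta_r\,dr+\int_0^s\gamma_r\,dW_r .
\]
If $z\in\bH^t$, then $z$ and $I(z)$ are independent of $\cF_t$, and $\bfone_E\, I(z)=I(\bfone_E\, z)$ for $E\in\cF_t$. We call the latter property \emph{locality}. By Doob's inequality,
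\begin{equation}\label{E:Doob}
\Mean\,\norm{I(z)}^2\le C\,\Mean\int_0^T\abs{z_r}^2\,dr .
\end{equation}
Throughout, $C$ is a constant that may change from line to line and depends only on $d$, $T$, and the constants $L_b$ and $L$ below.

Functions on $[0,T]\times\Omega$ are always non-anticipating, i.e., $v(t,\bx)=v(t,\bx_{\cdot\wedge t})$. Lower and upper semicontinuity (l.s.c., u.s.c.) refer to the product topology. As $(t,\bx)\mapsto\bx_{\cdot\wedge t}$ is continuous, this agrees with the convention in \cite{Keller}.

\section{Data and standing assumptions}\label{S:Data}
We are given a Borel set $A\subset[0,1]$, a point $a^\circ\in A$, a bounded Borel function $h:\Omega\to\R$, and coefficients
\[
f=(b,\sigma):[0,T]\times\Omega\times A\to\R^d\times\R^{d\times d}.
\]
We assume the following throughout.

\smallskip
(A) The function $f$ is Borel measurable and, for some $L_b$ and all arguments,
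\[
\abs{f(t,\bx,\alpha)}\le L_b,\qquad
\abs{f(t,\bx,\alpha)-f(t,\by,\alpha)}\le L_b\norm{\bx_{\cdot\wedge t}-\by_{\cdot\wedge t}}.
\]

Let $\cA$ be the set of $A$-valued $\F$-predictable processes, and let $\cA^t$ consist of those that are $\F^t$-predictable and equal $a^\circ$ on $[0,t]$. Finally, $v:[0,T]\times\Omega\to\R$ is a universally measurable function, on which we will impose the following hypothesis.

\smallskip
(H$'$) The function $v$ is l.s.c.\ and bounded from below and, for some $L$ and all arguments,
\begin{equation}\label{E:Lip}
\abs{v(t,\bx)-v(t,\by)}\le L\norm{\bx_{\cdot\wedge t}-\by_{\cdot\wedge t}}.
\end{equation}

Hypothesis (H) of \cite{Keller} consists of the lower bound, \eqref{E:Lip}, and the estimate $\abs{v(t,\bx_{\cdot\wedge s})-v(s,\bx)}\le L(1+\norm{\bx_{\cdot\wedge s}})(t-s)^{1/2}$ for $s<t$. It makes $v$ continuous and therefore implies (H$'$).

\section{Mean viability}\label{S:MV}

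\subsection{The notions}
For $(t,\bx)\in[0,T]\times\Omega$ and $a\in\cA$, let $X=X^{t,\bx,a}$ be the unique strong solution of
\[
X=\bx_{\cdot\wedge t}+I\bigl(\bfone_{(t,T]}\,f(\cdot,X,a)\bigr).
\]
We need two standard estimates. Since $f$ is bounded, \eqref{E:Doob} gives
\begin{equation}\label{E:Osc}
\Mean\,\norm{X_{\cdot\wedge s}-X_{\cdot\wedge r}}^2\le C(s-r),\qquad t\le r\le s\le T.
\end{equation}
Next, let $z\in\bH^0$ vanish on $[0,t]$ and put $Y=\bx_{\cdot\wedge t}+I(z)$. By \eqref{E:Doob}, (A), and Gronwall's lemma,
\begin{equation}\label{E:Gronwall}
\Mean\,\norm{Y_{\cdot\wedge S}-X_{\cdot\wedge S}}^2
\le C\,\Mean\int_t^S\abs{z_r-f(r,Y,a_r)}^2\,dr,\qquad t\le S\le T.
\end{equation}

\begin{definition}\label{D:AMV}
We call $v$ \emph{approximately mean viable} if, for all $(t,\bx)\in[0,T]\times\Omega$,
\[
\inf_{a\in\cA^t}\,\sup_{s\in[t,T]}\Mean\,[v(s,X^{t,\bx,a})]\le v(t,\bx).
\]
\end{definition}

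\subsection{Mean tangency}

\begin{definition}\label{D:QT}
Let $(t,\bx)\in[0,T)\times\Omega$ and $\eta>0$. An \emph{$\eta$-step} at $(t,\bx)$ is a triple $(s,a,z)\in(t,T]\times\cA^t\times\bH^t$ such that $s-t\le\eta$, $z$ vanishes after $s$, and
\begin{equation}\label{E:Step}
\Mean\int_t^s\abs{z_r-f(r,\bx_{\cdot\wedge t},a_r)}^2\,dr\le\eta\,(s-t).
\end{equation}
We say that $v$ satisfies the \emph{tangency condition} if, for all $(t,\bx)\in[0,T)\times\Omega$ and $\eta>0$, there is an $\eta$-step at $(t,\bx)$ with
\begin{equation}\label{E:Tangent}
\Mean\,[v(s,\bx_{\cdot\wedge t}+I(z))]\le v(t,\bx)+\eta\,(s-t).
\end{equation}
\end{definition}

\begin{remark}
In \cite{Keller}, these notions are phrased for $\widehat v(t,\bx,y)=v(t,\bx)-y$ and $K=(-\infty,0]$, with an arbitrary $y\ge v(t,\bx)$ in place of $v(t,\bx)$ on the right-hand sides. The case $y=v(t,\bx)$ implies the others. So Definition~\ref{D:AMV} is Definition~4.2 there. Writing $s=t+\delta$ and $z=f(\cdot,\bx_{\cdot\wedge t},a)+(p,q)$ on $(t,s]$, one sees that the tangency condition is the requirement that $\mathcal{E}_+(t,\bx)\in\mathcal{QTS}_{\widehat v,K}(t,\bx,y)$ whenever $t<T$ and $v(t,\bx)\le y$.
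\end{remark}

\subsection{Necessary and sufficient conditions}
Necessity is the easy direction. We recall the argument from \cite{Keller}.

\begin{theorem}\label{T:Necessary}
If $v$ is approximately mean viable, then it satisfies the tangency condition.
\end{theorem}

\begin{proof}
Given $(t,\bx)$, $\eta$, and $s\in(t,T]$, choose $a\in\cA^t$ such that $X=X^{t,\bx,a}$ satisfies $\Mean[v(s,X)]\le v(t,\bx)+\eta(s-t)$. Then \eqref{E:Tangent} holds for $z=\bfone_{(t,s]}f(\cdot,X,a)$. By (A) and \eqref{E:Osc}, the left-hand side of \eqref{E:Step} is at most $C(s-t)^2$. So $(s,a,z)$ is an $\eta$-step if $s$ is close enough to $t$.
\end{proof}

The converse is the main theorem. It is proved at the end of this section.

\begin{theorem}\label{T:Sufficient}
Let \textup{(H$'$)} hold. If $v$ satisfies the tangency condition, then it is approximately mean viable.
\end{theorem}

\begin{remark}
Lower semicontinuity cannot be dropped. The function $v(t,\bx)=\bfone_{[T/2,T]}(t)$ satisfies all other assumptions but not the conclusion.
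\end{remark}

\subsection{Approximate solutions}\label{S:Approx}
In this subsection, $v$ satisfies (H$'$) and the tangency condition. After adding a constant, we may assume that $v\ge0$.

Fix a horizon $S\in(0,T]$ and $\eps\in(0,1]$. A \emph{move} is a quadruple $m=(t_m,s_m,a^m,z^m)$, where $0\le t_m<s_m\le S$, $a^m\in\cA^{t_m}$, and $z^m\in\bH^{t_m}$ vanishes after $s_m$. It can be applied at any $(r,\bx)$ with $r\le t_m$: the path stays constant until $t_m$ and is then driven by $z^m$. This produces the process $Y=\bx_{\cdot\wedge r}+I(z^m)$, at the cost
\[
J_m(r,\bx):=\Mean\Bigl[v(s_m,Y)+\frac1\eps\int_r^{s_m}\abs{z^m_\theta-f(\theta,Y,a^m_\theta)}^2\,d\theta\Bigr].
\]
The set of points at which $m$ is a good choice is
\[
G_m:=\bigl\{(r,\bx)\in[0,t_m]\times\Omega:\ s_m-r<\eps,\ \ J_m(r,\bx)<v(r,\bx)+\eps(s_m-r)\bigr\}.
\]
Whether $(r,\bx)\in G_m$ depends on $\bx$ only through $\bx_{\cdot\wedge r}$. The next lemma is proved in Section~\ref{S:Cover}.

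\begin{lemma}[the covering lemma]\label{L:Cover}
The sets $G_m$ are Borel, and there is a sequence of moves $m_1,m_2,\ldots$ with the following property. For each $(t,\bx)\in[0,S)\times\Omega$, there are $k\in\N$ and $r_0<t$ such that $(r,\bx)\in G_{m_k}$ for all $r\in(r_0,t]\cap[0,S)$.
\end{lemma}

\begin{proposition}\label{P:Approx}
For each $(t,\bx)\in[0,S)\times\Omega$, there are a control $a\in\cA^t$ and random times $\varrho_s$, $s\in[t,S]$, such that $t\vee(s-\eps)\le\varrho_s\le s$, $\varrho_S=S$, and
\begin{equation}\label{E:Approx}
\Mean\,[v(\varrho_s,X^{t,\bx,a})]\le v(t,\bx)+C\sqrt{\eps\,(1+v(t,\bx))}\qquad\text{for all $s\in[t,S]$.}
\end{equation}
\end{proposition}

\begin{proof}
Take the moves from Lemma~\ref{L:Cover} and write $k$ for $m_k$ in all indices.

\textit{Step~1} (construction). Put $\tau_0:=t$ and $Y^0:=\bx_{\cdot\wedge t}$. On $\{\tau_n<S\}$, define
\[
k_n:=\min\{k:(\tau_n,Y^n)\in G_k\},\qquad \tau_{n+1}:=s_{k_n},\qquad Y^{n+1}:=Y^n+I(z^{k_n}),
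\]
and let $(a,z):=(a^{k_n},z^{k_n})$ on $(\tau_n,\tau_{n+1}]$. Here $I(z^{k_n})$ stands for $I(z^k)$ on $\{k_n=k\}$. On $\{\tau_n=S\}$, put $(\tau_{n+1},Y^{n+1}):=(\tau_n,Y^n)$. Let $(a,z):=(a^\circ,0)$ at all remaining times, and put $\tau:=\lim_n\tau_n$.

On the event $\{\tau_n=r,\,k_n=k\}$ we have $t\le r\le t_k<s_k$, and $(a^k,z^k)$ depends only on the increments of $W$ after $t_k$. By induction, $\tau_n$ is therefore an $\F^t$-stopping time with countably many values, $Y^n$ is constant after $\tau_n$, and $Y^n$, $k_n$, and $\tau_{n+1}$ are measurable with respect to $\cG_n:=\cF^t_{\tau_n}$. It follows that $a\in\cA^t$ and that $z$ is $\F^t$-progressive.

\textit{Step~2} (a supermartingale). Put $\ell_\theta:=\abs{z_\theta-f(\theta,Y^{n+1},a_\theta)}^2$ on $(\tau_n,\tau_{n+1}]$ and
\[
M_n:=v(\tau_n,Y^n)+\frac1\eps\int_t^{\tau_n}\ell_\theta\,d\theta+\eps(S-\tau_n)\ge0 .
\]
On $\{\tau_n=r,\,k_n=k\}$, the triple $(a^k,z^k,I(z^k))$ is independent of $\cF^t_r$, and so
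\[
\Mean[M_{n+1}\,|\,\cG_n]-M_n=J_k(r,Y^n)-v(r,Y^n)-\eps(s_k-r)<0 .
\]
On $\{\tau_n=S\}$, we have $M_{n+1}=M_n$. Thus $(M_n)$ is a $(\cG_n)$-supermartingale with $M_0\le v(t,\bx)+\eps T$. By monotone convergence,
\begin{equation}\label{E:Defect}
\Mean\int_t^\tau\ell_\theta\,d\theta\le\eps M_0 .
\end{equation}
Since $\abs{z}^2\le2\ell+2L_b^2$ on $(t,\tau)$, this shows that $z\in\bH^t$. Hence $Y:=\bx_{\cdot\wedge t}+I(z)$ is well defined and continuous on $[0,T]$. By locality, $Y_{\cdot\wedge\tau_n}=Y^n$ for all $n$, a.s. In particular, $\ell_\theta=\abs{z_\theta-f(\theta,Y,a_\theta)}^2$ on $(t,\tau)$.

\textit{Step~3} ($\tau=S$, a.s.). Consider an outcome with $\tau<S$ and $Y_{\cdot\wedge\tau_n}=Y^n$ for all $n$. The times $s_{k_n}=\tau_{n+1}$ increase strictly, so the indices $k_n$ are pairwise distinct and tend to infinity. On the other hand, Lemma~\ref{L:Cover} applied at $(\tau,Y)$ gives a $k$ such that $(\tau_n,Y)\in G_k$, and hence $(\tau_n,Y^n)\in G_k$, for all large $n$. Then $k_n\le k$ for all large $n$, which is a contradiction.

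\textit{Step~4} (optional stopping). Fix $s\in[t,S]$. As $\tau_{n+1}$ is $\cG_n$-measurable,
\[
N:=\inf\{n\ge0:\tau_{n+1}>s\}
\]
is a $(\cG_n)$-stopping time. Put $\varrho_s:=\lim_n\tau_{n\wedge N}$. If $s<S$, then $N<\infty$ by Step~3, and $t\le\tau_N\le s<\tau_{N+1}<\tau_N+\eps$. If $s=S$, then $N=\infty$ and $\varrho_S=S$. So $\varrho_s$ satisfies the stated bounds. By lower semicontinuity and Fatou's lemma,
\[
\Mean\,[v(\varrho_s,Y)]\le\varliminf_n\Mean\,[v(\tau_{n\wedge N},Y)]\le\varliminf_n\Mean\,[M_{n\wedge N}]\le M_0 .
\]
By \eqref{E:Lip}, \eqref{E:Gronwall}, \eqref{E:Defect}, and Step~3, replacing $Y$ by $X^{t,\bx,a}$ on the left costs at most $C\sqrt{\eps M_0}$. This gives \eqref{E:Approx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sufficient}]
We first derive a one-sided estimate in time. Let $0\le r<s\le T$ and $\by\in\Omega$. Apply Proposition~\ref{P:Approx} at $(r,\by)$ with $S=s$. By \eqref{E:Lip} and \eqref{E:Osc}, the resulting control satisfies
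\[
v(s,\by_{\cdot\wedge r})-C\sqrt{s-r}\le\Mean\,[v(s,X^{r,\by,a})]\le v(r,\by)+C\sqrt{\eps\,(1+v(r,\by))}.
\]
Letting $\eps\downarrow0$ and using \eqref{E:Lip} again, we obtain
\begin{equation}\label{E:OneSided}
v(s,\by)\le v(r,\by)+C\sqrt{s-r}+L\norm{\by_{\cdot\wedge s}-\by_{\cdot\wedge r}},\qquad r\le s .
\end{equation}

Now fix $(t,\bx)$ with $t<T$, the case $t=T$ being trivial. Apply Proposition~\ref{P:Approx} with $S=T$ and put $X:=X^{t,\bx,a}$. For $s\in[t,T]$ and $s':=t\vee(s-\eps)$, we have $\norm{X_{\cdot\wedge s}-X_{\cdot\wedge\varrho_s}}\le2\norm{X_{\cdot\wedge s}-X_{\cdot\wedge s'}}$. Use \eqref{E:OneSided} pathwise with $r=\varrho_s$, and then \eqref{E:Osc} and \eqref{E:Approx}, to get
\[
\Mean\,[v(s,X)]\le\Mean\,[v(\varrho_s,X)]+C\sqrt\eps\le v(t,\bx)+C\sqrt{\eps\,(1+v(t,\bx))}.
\]
The control does not depend on $s$, and $\eps\in(0,1]$ is arbitrary.
\end{proof}

\section{Quasi-contingent solutions of HJB equations}\label{S:HJB}
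The value function associated with \eqref{E:HJB} is
\[
V(t,\bx):=\inf_{a\in\cA}\Mean\,[h(X^{t,\bx,a})].
\]
For a function $u$ and an $\eta$-step $(s,a,z)$ at $(t,\bx)$, put
\[
\Delta u(t,\bx;s,z):=\frac{\Mean\,[u(s,\bx_{\cdot\wedge t}+I(z))]-u(t,\bx)}{s-t}.
\]
The next two definitions are those of \cite[Section~5]{Keller} in our notation.

\subsection{Quasi-contingent supersolutions}

\begin{definition}
A function $v$ is a \emph{quasi-contingent supersolution} of \eqref{E:HJB} if it is l.s.c.\ and bounded from below, $v(T,\cdot)\ge h$, and, for all $(t,\bx)\in[0,T)\times\Omega$,
\begin{equation}\label{E:Super}
\sup_{\eta>0}\,\inf\bigl\{\Delta v(t,\bx;s,z):(s,a,z)\text{ is an $\eta$-step at }(t,\bx)\bigr\}\le0 .
\end{equation}
\end{definition}

\begin{theorem}\label{T:Super}
If a quasi-contingent supersolution $v$ satisfies \eqref{E:Lip}, then $V\le v$.
\end{theorem}

\begin{proof}
Condition \eqref{E:Super} implies the tangency condition. By Theorem~\ref{T:Sufficient}, we have $V(t,\bx)\le\inf_{a\in\cA^t}\Mean[v(T,X^{t,\bx,a})]\le v(t,\bx)$.
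\end{proof}

\subsection{Quasi-contingent subsolutions}

\begin{definition}
A function $u$ is a \emph{quasi-contingent subsolution} of \eqref{E:HJB} if it is u.s.c.\ and bounded from above, $u(T,\cdot)\le h$, and, for all $(t,\bx)\in[0,T)\times\Omega$ and every fixed $a\in\cA^t$,
\begin{equation}\label{E:Sub}
\inf_{\eta>0}\,\sup\bigl\{\Delta u(t,\bx;s,z):(s,a,z)\text{ is an $\eta$-step at }(t,\bx)\bigr\}\ge0 .
\end{equation}
\end{definition}

\begin{theorem}\label{T:Sub}
If a quasi-contingent subsolution $u$ satisfies \eqref{E:Lip}, then $u\le V$.
\end{theorem}

The proof follows the familiar pattern of approximation by step controls (cf.\ \cite[Section~3.2]{Krylov}). Since $f$ is only measurable in time and in the action, the steps will be deterministic functions instead of constants.

\begin{proof}
\textit{Step~1} (deterministic controls). Let $c:[0,T]\to A$ be Borel. The coefficients $(s,\bx)\mapsto f(s,\bx,c_s)$ satisfy (A) and involve no control. Apply \eqref{E:Sub} with $a=c$ on $(t,T]$. It shows that $-u$, which satisfies (H$'$), fulfills the tangency condition for these coefficients. Theorem~\ref{T:Sufficient} yields
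\begin{equation}\label{E:Det}
u(r,\by)\le\Mean\,[u(s,X^{r,\by,c})],\qquad 0\le r\le s\le T,\quad\by\in\Omega .
\end{equation}

\textit{Step~2} (switching). Fix $(t,\bx)\in[0,T)\times\Omega$, Borel functions $c^1,c^2,\ldots$ from $[0,T]$ to $A$, and times $t=\theta_0<\cdots<\theta_n=T$. Let $a'\in\cA$ be equal to $c^{j_i}$ on $(\theta_i,\theta_{i+1}]$, where $j_i$ is an $\cF_{\theta_i}$-measurable index, and put $X':=X^{t,\bx,a'}$. By the flow property of strong solutions and \eqref{E:Det}, on $\{j_i=j\}$ we have
\[
\Mean\,[u(\theta_{i+1},X')\,|\,\cF_{\theta_i}]
=\Mean\,[u(\theta_{i+1},X^{\theta_i,\by,c^j})]\big|_{\by=X'}\ge u(\theta_i,X').
\]
Hence $u(t,\bx)\le\Mean[u(T,X')]$.

\textit{Step~3} (general controls). Let $a\in\cA$, $X:=X^{t,\bx,a}$, and $g_s:=f(s,X,a_s)$. The map $\omega\mapsto(X(\omega),g(\omega))$ takes values in the separable space $\Omega\times L^2([t,T])$. Choose $\omega_1,\omega_2,\ldots$ whose images are dense in its range, and put $c^j_s:=a_s(\omega_j)$. By (A),
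\[
D^j_s:=\abs{f(s,X,c^j_s)-g_s}\le L_b\norm{X-X(\omega_j)}+\abs{g_s(\omega_j)-g_s}.
\]
So, for every $\omega$, we have $\inf_j\int_t^T(D^j_s)^2\,ds=0$, and thus $\inf_jD^j_s=0$ for a.e.\ $s$.

Fix $\eta>0$. Let $\kappa_s$ be the least $j$ with $D^j_s<\eta$, or $1$ if there is none. This process is progressive. Truncate it at a high level, approximate the result in $L^2(ds\otimes\Prob)$ by an adapted step process, and round to the nearest positive integer. This gives an adapted $\N$-valued step process $\kappa'$ that differs from $\kappa$ on a set of $ds\otimes\Prob$-measure at most $\eta^2$. The control $a'_s:=c^{\kappa'_s}_s$ is of the form considered in Step~2, and
\[
\Mean\int_t^T\abs{g_s-f(s,X,a'_s)}^2\,ds\le(T+4L_b^2)\,\eta^2 .
\]
By \eqref{E:Gronwall} with $z=\bfone_{(t,T]}g$ and the control $a'$, we get $\Mean\norm{X-X'}^2\le C\eta^2$. Therefore
\[
u(t,\bx)\le\Mean\,[u(T,X')]\le\Mean\,[u(T,X)]+C\eta\le\Mean\,[h(X)]+C\eta .
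\]
Let $\eta\downarrow0$ and take the infimum over $a$.
\end{proof}

\subsection{Comparison}
Theorems~\ref{T:Super} and~\ref{T:Sub} together give the following result.

\begin{theorem}\label{T:Comparison}
Let $u$ be a quasi-contingent subsolution and $v$ a quasi-contingent supersolution of \eqref{E:HJB}, both satisfying \eqref{E:Lip}. Then $u\le V\le v$.
\end{theorem}

\section{Viscosity solutions of HJB equations}\label{S:Visc}
Test functions in \cite[Section~6]{Keller} are taken from a class $C^{1,2}_b$ of functions obeying the functional It\^o formula. For $\alpha\in A$, one puts
\[
\mathcal{L}^\alpha\varphi:=\partial_t\varphi+b(\cdot,\alpha)\cdot\partial_{\bx}\varphi+\tfrac12(\sigma\sigma^\top)(\cdot,\alpha):\partial^2_{\bx\bx}\varphi .
\]
For $a\in\cA^t$, the number $\mathcal{L}^a\varphi(t,\bx)$ is the upper limit of the mean time averages of $\mathcal{L}^{a_r}\varphi$ along $\eta$-steps with control $a$, as $\eta\downarrow0$. We will only use the test functions $\varphi(s,\cdot)=\mathrm{const}+\lambda s$, for which all these expressions equal $\lambda$.

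\begin{definition}
(i) A \emph{viscosity supersolution} of \eqref{E:HJB} is defined like a quasi-contingent supersolution, with \eqref{E:Super} replaced by the following condition. If $\varphi\in C^{1,2}_b$ satisfies $\varphi(t,\bx)=v(t,\bx)$ and, for some $\eta>0$, $\Delta(\varphi-v)(t,\bx;s,z)\le0$ for all $\eta$-steps $(s,a,z)$ at $(t,\bx)$, then $\inf_{\alpha\in A}\mathcal{L}^\alpha\varphi(t,\bx)\le0$.

(ii) A \emph{viscosity subsolution} of \eqref{E:HJB} is defined like a quasi-contingent subsolution, with \eqref{E:Sub} replaced by the following condition. If $\varphi\in C^{1,2}_b$ satisfies $\varphi(t,\bx)=u(t,\bx)$ and, for some $\eta>0$, $\Delta(\varphi-u)(t,\bx;s,z)\ge0$ for all $\eta$-steps at $(t,\bx)$ with the given control $a$, then $\mathcal{L}^a\varphi(t,\bx)\ge0$.
\end{definition}

\begin{theorem}
Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of \eqref{E:HJB}, both satisfying \eqref{E:Lip}. Then $u\le V\le v$.
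\end{theorem}

\begin{proof}
We repeat the reduction to Theorem~\ref{T:Comparison} given in \cite{Keller}. If \eqref{E:Super} fails at $(t,\bx)$, then there are $\lambda,\eta>0$ such that $\Delta v(t,\bx;s,z)>\lambda$ for all $\eta$-steps. Then $\varphi(s,\cdot):=v(t,\bx)+\lambda(s-t)$ is a test function in (i) with $\inf_\alpha\mathcal{L}^\alpha\varphi=\lambda>0$, which is impossible. Likewise, if \eqref{E:Sub} fails for some $a$, then $\varphi(s,\cdot):=u(t,\bx)-\lambda(s-t)$ violates (ii) for small $\lambda>0$. So $u$ and $v$ are quasi-contingent semisolutions.
\end{proof}

\section{The covering lemma}\label{S:Cover}
We return to the setting of Section~\ref{S:Approx}.

\begin{proof}[Proof of Lemma~\ref{L:Cover}]
\textit{Step~1} ($G_m$ is open in $[0,t_m]\times\Omega$, hence Borel). The process $\bx_{\cdot\wedge r}+I(z^m)$ depends on $(r,\bx)$ only through the deterministic summand $\bx_{\cdot\wedge r}$, which varies continuously in $\Omega$. So $J_m$ is continuous: for its first term by \eqref{E:Lip}, and for its second term by (A) and dominated convergence, with the bound $2\abs{z^m}^2+2L_b^2$. Since $v$ is l.s.c., the claim follows.

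\textit{Step~2} (each $(t,\bx)\in[0,S)\times\Omega$ lies in $G_m$ for some move with $t_m=t$). Let $0<\eta<\eps\wedge(S-t)$, and take an $\eta$-step $(s,a,z)$ satisfying \eqref{E:Tangent}. Then $m:=(t,s,a,z)$ is a move with $s-t<\eps$. By \eqref{E:Step}, the bound on $f$, and \eqref{E:Doob}, we have $\Mean\norm{I(z)}^2\le C\eta$. Hence, with $Y=\bx_{\cdot\wedge t}+I(z)$,
\[
\Mean\int_t^s\abs{z_\theta-f(\theta,Y,a_\theta)}^2\,d\theta
\le\bigl(2\eta+2L_b^2\,\Mean\norm{I(z)}^2\bigr)(s-t)\le C\eta\,(s-t).
\]
Thus $J_m(t,\bx)\le v(t,\bx)+(1+C/\eps)\,\eta\,(s-t)$, and $(t,\bx)\in G_m$ if $\eta$ is small.

\textit{Step~3} (countably many moves suffice). Fix a countable base of the topology of $\Omega$. For a rational number $r_0$ and a set $B$ in this base, let $\mathcal{M}(r_0,B)$ be the set of moves $m$ with
\[
t_m>r_0\qquad\text{and}\qquad\bigl((r_0,t_m]\cap[0,S)\bigr)\times B\subset G_m .
\]
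From each non-empty $\mathcal{M}(r_0,B)$, select a move with the largest $t_m$ if there is one. Otherwise, select a sequence of moves along which $t_m$ tends to its supremum. Arrange all selected moves in a sequence $m_1,m_2,\ldots$.

Let $(t,\bx)\in[0,S)\times\Omega$. By Steps~1 and~2, there are a rational $r_0<t$ and a basic set $B\ni\bx$ such that $\mathcal{M}(r_0,B)$ contains a move $m$ with $t_m=t$. So it contains a selected move $m_k$ with $t_{m_k}\ge t$. Then $(r,\bx)\in G_{m_k}$ for all $r\in(r_0,t]\cap[0,S)$.
\end{proof}

\end{document}
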